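\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\rt}{\circ}
\newcommand{\dg}{\deg(\circ)}
\newcommand{\srw}{\rho_{\mathrm{SRW}}}
\newcommand{\E}[1]{\mathbf{E}\left[ #1 \right]}
\DeclareMathOperator{\arccot}{arccot}

\title{The optimal Alon--Boppana bound for random walk at a given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\normalsize
We determine how small the spectral radius of simple random walk on a unimodular tree can be when only its expected degree $d \geq 2$ is prescribed. The answer is $1/\sqrt{d-1}$, which for large $d$ is about half the value on the regular tree. Leaves and unbounded degrees are allowed. Under a minimum degree $\delta$, the answer is $1/\sqrt{d-\delta}$ for every $d \geq 2\delta$.

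We deduce a sharp Alon--Boppana--Serre theorem for the Markov operator of finite irregular graphs. A graph with $n$ vertices, average degree at most $d$ and maximum degree $\Delta$ has at least $c(\eps) n/\Delta$ eigenvalues above $1/\sqrt{d-1} - \eps$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By the Alon--Boppana theorem \cite{Nilli}, the second eigenvalue of simple random walk on a large $d$-regular graph is at least $2\sqrt{d-1}/d - o(1)$. This constant is the spectral radius of the walk on the $d$-regular tree, and Friedman's theorem \cite{Friedman} shows that it cannot be raised. We ask what takes its place when $d$ is only the average degree.

For the adjacency operator the regular constant survives. Hoory \cite{Hoory} proved that the universal cover of a finite graph of average degree $d \geq 2$ has spectral radius at least $2\sqrt{d-1}$. Rahman \cite{Rahman} proved this for unimodular trees without leaves, and Jiang \cite{Jiang} refined Hoory's dependence on the degree distribution. The bound is attained at every integer $d$.

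The random walk behaves differently. Young \cite{Young} found graphs of average degree $d$ whose second eigenvalue stays below $2\sqrt{d-1}/d$, and he proved a lower bound involving the second moment of the degrees. The main theorem of \cite{Rahman} gives, for a unimodular tree with bounded degrees, no leaves and root degree $D$,
\begin{equation} \label{eqn:rahman}
\srw(T) \geq 2 \exp \left\{ \frac{\E{D \log (\sqrt{D-1}/D)}}{\E{D}} \right\} \geq \frac{2\, \E{D} \sqrt{\E{D}-1}}{\E{D^2}}.
\end{equation}
Chung \cite{Chung} obtained the threshold
\begin{equation} \label{eqn:chung}
2\, \E{D\sqrt{D-1}} \big/ \E{D^2}
\end{equation}
for finite graphs under technical assumptions. Wang and Zhang \cite{WZ} derived it for covers of finite leafless graphs from a general inequality for weighted graphs; see also \cite{PS}. In the other direction, Cohen and Maor showed that every degree sequence with average $d \geq 2$ has a multigraph realization with second eigenvalue at most $2\sqrt{d-1}/d$, and noted that this is not always optimal (see \cite[Section 1]{DM}).

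The quantities in \eqref{eqn:rahman} and \eqref{eqn:chung} can be arbitrarily small at a fixed average degree, because a few vertices of large degree dominate them. We show that the spectral radius cannot be, and we find its infimum for every real $d \geq 2$. We also remove both structural hypotheses from \eqref{eqn:rahman}: the trees may have leaves and unbounded degrees. The nearly extremal trees are far from regular. Almost all their vertices are leaves, attached to a small set of hubs.

\subsection{Unimodular networks}

Graphs are simple and locally finite, with no isolated vertices. A random rooted connected graph $(G,\rt)$ is a \emph{unimodular network} if it obeys the mass transport principle
\begin{equation} \label{eqn:MTP}
\E{\sum_{v} f(G,\rt,v)} = \E{\sum_{v} f(G,v,\rt)}
\end{equation}
for all measurable, isomorphism invariant $f \geq 0$; see \cite{AL}. Let $p_k(G,v)$ be the probability that simple random walk from $v$ is back at $v$ at time $k$. As in \cite{Rahman}, put
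$$\srw(G) = \lim_{k \to \infty} \E{p_{2k}(G,\rt)}^{1/2k}.$$

The component of a uniform root in a finite graph is unimodular. The universal cover $T_G$ of a unimodular network is a unimodular tree with the same root degree, and $\srw(G) \geq \srw(T_G)$. Our lower bounds for trees therefore hold for all unimodular networks.

\subsection{Statement of results}

For an integer $\delta \geq 1$, let $r_\delta(d)$ be the infimum of $\srw(T)$ over unimodular trees with all degrees at least $\delta$ and $\E{\dg} \leq d$.

\begin{theorem} \label{thm:main}
For every integer $\delta \geq 1$ and every real $d \geq 2\delta$,
$$r_\delta(d) = \frac{1}{\sqrt{d-\delta}}.$$
The infimum is the same over trees of bounded degree with $\E{\dg} = d$.
\end{theorem}

An infinite unimodular tree has expected degree at least $2$ \cite[Section 6]{AL}. So every infinite unimodular tree of finite expected degree satisfies
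$$\srw(T) \geq \frac{1}{\sqrt{\E{\dg}-1}},$$
and this is best possible at every value of the expected degree.

For trees without leaves, Theorem \ref{thm:main} gives the optimal bound $1/\sqrt{d-2}$ when $d \geq 4$. We do not determine $r_2(d)$ for $2 < d < 4$, but we find its behaviour near $2$. There the spectral gap is quadratic in $d-2$, whereas with leaves it is linear.

\begin{theorem} \label{thm:two}
For $2 \leq d < 4$ we have $r_2(d) \geq \cos(\pi(d-2)/d)$. As $d \downarrow 2$,
$$1 - r_2(d) = (1+o(1))\, \frac{\pi^2}{8} (d-2)^2.$$
\end{theorem}

The last theorem concerns finite graphs. Let $\lambda_1(G) \geq \lambda_2(G) \geq \cdots$ be the eigenvalues of the Markov operator of $G$.

\begin{theorem} \label{thm:finite}
Let $\delta \geq 1$ be an integer, $d \geq 2\delta$, $r = 1/\sqrt{d-\delta}$ and $0 < \eps < r$.

I) There is a constant $c(\eps) > 0$, depending only on $\eps$, with the following property. If $G$ has $n$ vertices, average degree at most $d$ and all degrees in $[\delta,\Delta]$, then at least $c(\eps)\, n/\Delta$ eigenvalues of its Markov operator exceed $r - \eps$.

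II) For arbitrarily large values of $\Delta$, there are infinitely many such graphs with $\lambda_2(G) \leq r+\eps$ and with at most $dn/\Delta$ positive eigenvalues. When $\delta = 1$ they also satisfy $\lambda_n(G) \geq -r-\eps$.
\end{theorem}

In particular, $\liminf \lambda_j(G) \geq 1/\sqrt{d-1}$ for each fixed $j$ along any sequence of graphs with average degree at most $d$ and maximum degree $o(n)$. No hypothesis on the diameter, the 2-core or the robustness of the average degree is needed. Some restriction on the maximum degree is necessary, since $\lambda_2(K_{\delta,n-\delta}) = 0$.

\subsection{Outline of the paper}
Section \ref{sec:pre} sets up the resolvent recursion on a tree. This recursion is classical, and Salez \cite{Salez} combined it with mass transport to study spectral atoms. In Section \ref{sec:lower} we use it to redistribute the degrees so that every vertex ends up with at least $\delta + \srw(T)^{-2}$, up to an arbitrarily small error. That section proves the lower bounds in Theorems \ref{thm:main} and \ref{thm:two} and compares the method with earlier bounds. Section \ref{sec:finite} proves Theorem \ref{thm:finite} and constructs the examples.

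\section{Preliminaries} \label{sec:pre}

\subsection{The normalized adjacency operator}

Let $N = N_G$ be the operator on $\ell^2(G)$ with entries $N(u,v) = (\deg u \deg v)^{-1/2}$ for $u \sim v$, and zero otherwise. It is conjugate to the Markov operator, and $\|N\| \leq 1$. On a connected graph, $p_{2k}(G,v)^{1/2k}$ is at most $\|N\|$ and converges to it. Consequently
\begin{equation} \label{eqn:esssup}
\srw(G) = \operatorname{ess\,sup} \|N_G\|;
\end{equation}
see also \cite[Theorem 3.7]{JT}. To \emph{cut} an edge means to set its two entries of $N$ to zero, leaving all other entries unchanged.

\begin{lemma} \label{lem:cut}
Let $S$ be a set of non-root vertices in a rooted tree, each of degree at least $K$. Cutting the edge from every vertex of $S$ to its parent changes $N$ by an operator of norm at most $2/\sqrt{K}$.
\end{lemma}

\begin{proof}
The change is $Q + Q^*$, where $Q(u,v) = N(u,v)$ if $v \in S$ is a child of $u$, and $Q(u,v)=0$ otherwise. Each vertex has at most one parent, so $QQ^*$ is diagonal. Its entry at $u$ is the sum of $1/(\deg u \deg v)$ over the children $v \in S$ of $u$, which is at most $1/K$.
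\end{proof}

\subsection{The resolvent recursion}

Let $T$ be a tree with $\|N\| < \lambda$, and put $L = \lambda^{-2}$. For $u \sim v$, let $T_{u \to v}$ be the component of $u$ once the edge $uv$ is deleted. The restriction $H_{u \to v}$ of $\lambda - N$ to $\ell^2(T_{u \to v})$ is positive and invertible. Define
$$x(u,v) = \frac{H_{u \to v}^{-1}(u,u)}{\lambda \deg u} > 0, \qquad s(u) = \deg u - \sum_{w \sim u} x(w,u).$$
The Neumann series shows that these are measurable isomorphism invariants.

\begin{lemma} \label{lem:rec}
For all $u \sim v$ we have $s(u) > 0$ and
\begin{equation} \label{eqn:rec}
\frac{L}{x(u,v)} = \deg u - \sum_{w \sim u,\, w \neq v} x(w,u) = s(u) + x(v,u).
\end{equation}
\end{lemma}

\begin{proof}
Removing $u$ from $T_{u \to v}$ leaves the trees $T_{w \to u}$ for $w \sim u$, $w \neq v$. The Schur complement formula gives
$$\frac{1}{H_{u \to v}^{-1}(u,u)} = \lambda - \sum_{w \sim u,\, w \neq v} \frac{H_{w \to u}^{-1}(w,w)}{\deg u \deg w}.$$
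Multiplying by $\deg(u)/\lambda$ gives \eqref{eqn:rec}. The same formula on all of $T$ shows that $s(u)$ is a positive multiple of $1/(\lambda-N)^{-1}(u,u)$.
\end{proof}

Now let $(T,\rt)$ be unimodular with $\E{\dg} < \infty$ and $\srw(T) < \lambda$. By \eqref{eqn:esssup}, the definitions above apply almost surely. Given a measurable invariant function $f$ on directed edges with $0 \leq f \leq x$, put
$$I(u) = \deg u + \sum_{v \sim u} \big( f(u,v) - f(v,u) \big).$$
Since $\sum_v f(v,\rt) \leq \sum_v x(v,\rt) < \dg$, both sides of \eqref{eqn:MTP} are finite for $f$. Hence
\begin{equation} \label{eqn:transport}
\E{I(\rt)} = \E{\dg}, \qquad \text{and} \qquad I(u) \geq s(u) + \sum_{v \sim u} f(u,v).
\end{equation}

\section{Spectral radius of unimodular trees} \label{sec:lower}

\subsection{The lower bound in Theorem \ref{thm:main}}

\begin{proposition} \label{prop:main}
Let $(T,\rt)$ be a unimodular tree with all degrees at least $\delta \geq 1$. If $\srw(T) < \lambda$ and $L = \lambda^{-2} \geq \delta$, then $\E{\dg} \geq \delta + L$.
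\end{proposition}

This gives the lower bound. Indeed, suppose that $\srw(T) < 1/\sqrt{d-\delta}$ and choose $\lambda$ strictly between these numbers. Then $L > d - \delta \geq \delta$, so $\E{\dg} > d$. The proof of the proposition uses an elementary inequality.

\begin{lemma} \label{lem:convex}
Let $k \geq 2$, $L \geq 1$, $s > 0$ and $a_1,\dots,a_k \geq 0$, with $s + \sum_i a_i \leq k$. Then
$$\Sigma := s + \sum_{i=1}^k \frac{L}{s+a_i} \geq 1 + L.$$
Moreover, $\Sigma \geq j + L$ whenever $2 \leq j \leq k$ and $L \geq j^2/(j-1)$.
\end{lemma}

\begin{proof}
We have $\sum_i (s+a_i) \leq (k-1)s + k \leq k^2$. By the Cauchy--Schwarz inequality,
$$\Sigma \geq \psi_k(s) := s + \frac{Lk^2}{(k-1)s+k} \geq s+L.$$
Fix $2 \leq j \leq k$. If $s \geq j$, then $\Sigma \geq j+L$. Suppose instead that $s \leq j$. The expression $(s+1)/k - s/k^2$ decreases in $k \geq 2$, so $\psi_k(s) \geq \psi_j(s)$. The function $\psi_j$ is convex, with $\psi_j(j) = j+L$ and $\psi_j'(j) = 1 - L(j-1)/j^2$. This proves the second claim.

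Taking $j=2$ proves the first claim for $L \geq 4$. For $1 \leq L \leq 4$, use
\[ \psi_2(s) = s + \frac{4L}{s+2} \geq 4\sqrt{L} - 2 = 1 + L + (\sqrt{L}-1)(3-\sqrt{L}). \qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We may assume that $\E{\dg} < \infty$. By \eqref{eqn:transport}, it suffices to find $f$ such that $I(u) \geq \delta + L$ at every vertex $u$. There are three cases. In each we write $s = s(u)$.

\smallskip
\emph{Case 1: $\delta = 1$.} The tree is infinite, because $\|N\| < \lambda \leq 1$. We first note that
\begin{equation} \label{eqn:finitebranch}
x(w,u) \geq L \quad \text{if } T_{w \to u} \text{ is finite}.
\end{equation}
This follows by induction on the size of $T_{w \to u}$, since \eqref{eqn:rec} and the inductive hypothesis give $L/x(w,u) \leq \deg w - (\deg w - 1)L \leq 1$.

Let $f(u,v) = x(u,v)$ if $T_{v \to u}$ is infinite, and $f(u,v) = 0$ otherwise. Fix $u$. Let $v_1,\dots,v_k$ be its neighbours with $T_{v_i \to u}$ infinite, so that $k \geq 1$, and put $a_i = x(v_i,u)$. By \eqref{eqn:finitebranch} and $L \geq 1$,
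$$s + \sum_{i=1}^k a_i \leq \deg u - (\deg u - k)L \leq k.$$
If $k \geq 2$, then \eqref{eqn:rec}, \eqref{eqn:transport} and Lemma \ref{lem:convex} give $I(u) \geq 1+L$.

If $k = 1$, then $T_{u \to v_1}$ is finite, so $f(v_1,u) = 0$. The lower bound for $I(u)$ in \eqref{eqn:transport} therefore improves by $a_1$. With $y = s + a_1 \leq 1$ we get
$$I(u) \geq y + L/y = 1 + L + (1-y)(L/y - 1) \geq 1+L.$$

\smallskip
\emph{Case 2: $\delta \geq 2$ and $L \geq \delta^2/(\delta-1)$.} Take $f = x$. Apply Lemma \ref{lem:convex} with $k = \deg u$, $j = \delta$ and $a_i = x(v_i,u)$, where $v_i$ runs over all neighbours of $u$.

\smallskip
\emph{Case 3: $\delta \geq 2$ and $\delta \leq L < \delta^2/(\delta-1)$.} Take $f = g \circ x$, where
$$g(a) = \frac{(\delta-1)a}{\delta - a} \quad (0 \leq a \leq 1), \qquad g(a) = a \quad (a \geq 1).$$
Then $g(a) \leq a$ for all $a \geq 0$, and $g(a) \leq (\delta-1)a/(\delta-a)$ for all $0 \leq a < \delta$. Let $u$ have neighbours $v_1,\dots,v_k$. Put $a_i = x(v_i,u)$ and $y_i = s + a_i$, so that $x(u,v_i) = L/y_i$.

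Suppose first that $k = \delta$. Then $y_i = \delta - \alpha_i$ with $\alpha_i = \sum_{j \neq i} a_j$. Thus $L/y_i \geq L/\delta \geq 1$, and
$$f(u,v_i) = \frac{L}{\delta - \alpha_i} = \frac{L}{\delta} + \frac{L}{\delta} \cdot \frac{\alpha_i}{\delta - \alpha_i} \geq \frac{L}{\delta} + \sum_{j \neq i} \frac{a_j}{\delta - a_j}.$$
Summing over $i$ gives $\sum_i f(u,v_i) \geq L + \sum_j g(a_j)$. This is the inequality $I(u) \geq \delta + L$.

Suppose next that $k \geq \delta+1$. Since $\sum_i y_i = (k-1)s + k$, \eqref{eqn:transport} gives
$$I(u) \geq \sum_{i=1}^k h(y_i), \qquad \text{where } h(y) = g(L/y) + \frac{y-1}{k-1}.$$
It suffices to show that $k\,h(y) \geq \delta + L$ for all $y>0$. We use the AM--GM inequality, together with $k/\sqrt{k-1} \geq (\delta+1)/\sqrt{\delta}$ and $k/(k-1) \leq 1+1/\delta$. For $y \leq L$ this gives
\begin{equation} \label{eqn:branch1}
k\,h(y) \geq 2(\delta+1)\sqrt{L/\delta} - 1 - 1/\delta.
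\end{equation}
For $y \geq L$ we have $g(L/y) = (1-1/\delta)L/(y - L/\delta)$ and $y - 1 \geq y - L/\delta$. Hence
\begin{equation} \label{eqn:branch2}
k\,h(y) \geq 2(\delta+1)\sqrt{(\delta-1)L}\,\big/\delta.
\end{equation}
Both right sides are concave in $L$, so it is enough to compare them with $\delta+L$ at the ends of the range.

At $L = \delta$ both are at least $2\delta$. For \eqref{eqn:branch2} this is the inequality $(\delta+1)^2(\delta-1) \geq \delta^3$. At $L = \delta^2/(\delta-1) \leq \delta+2$ both are at least $2\delta+2$. For \eqref{eqn:branch1} this follows from $\sqrt{\delta/(\delta-1)} \geq 1 + 1/(2\delta)$.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:two}}

Let $(T,\rt)$ have no leaves and finite expected degree, and suppose that $\srw(T) < \lambda = \cos\theta$ with $0 < \theta < \pi/2$. We show that
\begin{equation} \label{eqn:angle}
\theta\, \E{\dg} \leq \pi\, (\E{\dg} - 2).
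\end{equation}
The lower bound follows: if $\E{\dg} \leq d$, then no such $\theta$ can exceed $\pi(d-2)/d$.

We pass to angles, as in the Pr\"ufer transformation. With $\arccot$ taking values in $(0,\pi)$, define
$$\phi(u,v) = \arccot\big((1 - x(u,v))\cot\theta\big).$$
Let $u$ have neighbours $v_1,\dots,v_k$. Put $\phi_i = \phi(v_i,u)$, $c_i = \cot\phi_i$ and $\beta_i = \arccot(\sum_{j \neq i} c_j)$. Then \eqref{eqn:rec} reads
$$\frac{L}{x(u,v_i)} = 1 + \tan\theta \cot\beta_i = \frac{\sin(\beta_i+\theta)}{\cos\theta \sin\beta_i}.$$
It follows that $\beta_i + \theta < \pi$ and $1 - x(u,v_i) = \tan\theta \cot(\beta_i+\theta)$. Thus $\phi(u,v_i) = \beta_i + \theta$. Mass transport applied to the bounded function $\phi$ shows that $\sum_i(\phi_i - \beta_i)$, evaluated at the root, has expectation $\theta\,\E{\dg}$. It remains to prove that $\sum_i (\phi_i - \beta_i) \leq (k-2)\pi$.

Order the neighbours so that $c_1 \geq \cdots \geq c_k$, and put $R = \sum_{j \geq 3} c_j$ and $c_j^+ = \max\{c_j,0\}$. Then
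$$\phi_2 - \beta_1 = \arctan(c_2+R) - \arctan c_2 \leq \sum_{j \geq 3} \arctan c_j^+.$$
This is clear if $R \leq 0$. If $R > 0$, then $c_2 > 0$, and it follows from the subadditivity of $\arctan$ on $[0,\infty)$. The same bound holds for $\phi_1 - \beta_2$. Since $\phi_j = \pi/2 - \arctan c_j$,
$$\sum_i (\phi_i - \beta_i) \leq \sum_{j \geq 3} \big(\phi_j + 2\arctan c_j^+\big) \leq (k-2)\pi.$$
This proves \eqref{eqn:angle}. \qed

\subsection{Comparison with earlier bounds}

Theorem \ref{thm:main} uses only the mean, so \eqref{eqn:rahman} is larger for nearly regular trees. The choice $f = x$ also gives a bound in terms of the degree distribution that contains both \eqref{eqn:rahman} and \eqref{eqn:chung}.

Let $T$ have no leaves, let $D = \dg$ have finite mean, and let $w(k) \geq k/\sqrt{k-1}$ with $\E{w(D)^2} < \infty$. At a vertex of degree $k$, apply $L/y \geq 2b\sqrt{L} - b^2y$ with $b = w(k)/k$. Since $b^2(k-1) \geq 1$ and $s \leq k$,
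$$I(u) \geq s + 2w(k)\sqrt{L} - b^2\big((k-1)s+k\big) \geq k + 2w(k)\sqrt{L} - w(k)^2.$$
Taking expectations and letting $\lambda \downarrow \srw(T)$ gives
\begin{equation} \label{eqn:dist}
\srw(T) \geq 2\,\E{w(D)} \big/ \E{w(D)^2}.
\end{equation}

Now take $w(k) = k/\sqrt{k-1}$. Put $z = \sqrt{D-1}$ and $X = \srw(T)(z+1/z)/2$, so that \eqref{eqn:dist} says $\E{D(X-1)/z} \geq 0$. Let $z_0 \geq 1$ be the value of $z$ at which $X = 1$. Then $X$ lies between $1$ and $z/z_0$, and therefore
$$\log X \geq \frac{X-1}{X} \geq z_0\,\frac{X-1}{z}, \qquad z(X-1) \geq z_0^2\,\frac{X-1}{z}.$$
Hence $\E{D\log X} \geq 0$ and $\E{Dz(X-1)} \geq 0$. These are the bounds \eqref{eqn:rahman} and \eqref{eqn:chung}.

For covers of finite leafless graphs, \eqref{eqn:dist} can also be extracted from the general inequality of Wang and Zhang \cite[Theorem 1.5]{WZ}, by taking their free vertex weight to be $w(\deg v)^2/\deg v$. That choice is not made in \cite{WZ}. It gives a second route to Case 2 above for such covers.

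\section{Finite graphs and sharpness} \label{sec:finite}

\subsection{Proof of Part I of Theorem \ref{thm:finite}}

We show that many vertices carry a local test function with a large Rayleigh quotient. If there were few, a small modification of $G$ would contradict the lower bound in Theorem \ref{thm:main}.

Put $K = \lceil (16/\eps)^2 \rceil$, and call a vertex \emph{light} if its degree is at most $K$. For $v \in G$, let $U_v$ be the set of endpoints of walks from $v$ that have length less than $K$ and visit only light vertices after time $0$. In particular $v \in U_v$. Let $N[U_v]$ be the corresponding principal submatrix of $N_G$, and put
$$B = \{ v : \|N[U_v]\| > r - \eps/2 \}.$$

\begin{lemma} \label{lem:many}
We have $\sum_{v \in B} \deg v \geq \eps n/(2K)$.
\end{lemma}

\begin{proof}
Take $M$ disjoint copies of $G$, where $M > K\Delta$ is even. For each $v \in B$, join its $M$ copies by a $(K\deg v)$-regular graph. Let $(T,\rt)$ be the universal cover of the component of a uniform root. Its degrees are at least $\delta$, and its expected degree is at most
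$$d' = d + \frac{K}{n} \sum_{v \in B} \deg v.$$
Each vertex of $T$ lies over a vertex of $G$. We bound $\|N_T\|$ by cutting edges in three steps.

First, cut the edge from each non-root vertex of degree greater than $K$ to its parent. By Lemma \ref{lem:cut} this costs at most $2/\sqrt{K}$. A vertex over $v \in B$ has degree $(K+1)\deg v > K$, so all lifts of the added edges have now been cut.

Second, cut all remaining edges at vertices over $B$. A vertex over $v \in B$ has at most $\deg v$ such edges. They lead to light children and have entries at most $((K+1)\deg v)^{-1/2}$. These edges form disjoint stars, so this step costs at most $1/\sqrt{K}$. Call the resulting operator $N'$. Each of its nonzero entries equals the corresponding entry of $N_G$.

Third, for $0 \leq j < K$, obtain $N_j$ from $N'$ by cutting the edges whose endpoint nearer the root has depth congruent to $j$ modulo $K$. Then $\sum_j N_j = (K-1)N'$. Consider a component of $N_j$ that has an edge. Its top vertex lies over some $v \notin B$. Its other vertices are light and at distance less than $K$ from the top. Closed walks from the top in this component project injectively to closed walks from $v$ in $U_v$, with the same weights. So the component has norm at most $\|N[U_v]\| \leq r - \eps/2$.

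Combining the three steps and using $r \leq 1$,
$$\|N_T\| \leq \frac{K}{K-1}\Big(r - \frac{\eps}{2}\Big) + \frac{3}{\sqrt{K}} \leq r - \frac{\eps}{4}.$$
The lower bound in Theorem \ref{thm:main} now gives
$$d' - \delta \geq (r-\eps/4)^{-2} \geq r^{-2} + \eps/2 = d - \delta + \eps/2,$$
which is the claim.
\end{proof}

Thus $|B| \geq \eps n/(2K\Delta)$. For $v \in B$, choose a unit vector $f_v$ supported on $U_v$ with $\langle f_v, N f_v \rangle > r - \eps/2$. Reversing the walks that define $U_v$ shows that each vertex belongs to at most $1 + K + \cdots + K^{K-1} \leq K^K$ of these sets. Hence every unit vector $h$ satisfies
$$\sum_{v \in B} \langle f_v,h \rangle^2 \leq \sum_{v \in B} \sum_{u \in U_v} h(u)^2 \leq K^K.$$
Let $h_1,\dots,h_m$ be an orthonormal eigenbasis for the eigenvalues of $N_G$ above $r-\eps$. All eigenvalues are at most $1$, so
$$r - \eps/2 < \langle f_v, Nf_v \rangle \leq r - \eps + \sum_{i=1}^m \langle f_v,h_i \rangle^2.$$
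Summing over $v \in B$ gives $\eps|B|/2 \leq mK^K$. Part I follows with $c(\eps) = \eps^2/(4K^{K+1})$. \qed

\subsection{Proof of Part II of Theorem \ref{thm:finite}} \label{sec:hubs}

Our graphs have $m$ \emph{hubs}. Each hub is adjacent to $k$ hubs and to $\ell$ other vertices, and each other vertex is adjacent to exactly $\delta$ hubs and to nothing else. For $\delta=1$ these are regular graphs with pendant leaves, which were used in \cite{MTWZ} to disprove a conjecture about the combinatorial Laplacian. The average degree is
\begin{equation} \label{eqn:avg}
\delta\,\frac{k+2\ell}{\ell+\delta}.
\end{equation}
Take $\ell$ large, and let $k$ be the largest even integer not exceeding $(d/\delta-2)\ell$. Then \eqref{eqn:avg} is at most $d$, and
\begin{equation} \label{eqn:limit}
\frac{\ell}{\delta(k+\ell)} \longrightarrow \frac{1}{d-\delta} \qquad \text{as } \ell \to \infty.
\end{equation}

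We use two known facts. By Friedman's theorem \cite{Friedman}, for fixed $k$ and all large $m$ with $km$ even, some $k$-regular graph on $m$ vertices has adjacency norm at most $3\sqrt{k}$ on the orthogonal complement of the constants. (This is trivial for $k \leq 9$.) By \cite[Theorem 5.6]{MSS}, for $\ell,\delta \geq 3$ there are arbitrarily large $(\ell,\delta)$-biregular bipartite graphs with second singular value at most $\sqrt{\ell-1}+\sqrt{\delta-1}$.

Join the hubs to each other by a graph of the first kind. If $\delta \geq 3$, join them to the other vertices by a graph of the second kind. If $\delta=2$, use instead the subdivision of an $\ell$-regular graph of the first kind, and if $\delta=1$ use disjoint stars. In every case the bipartite part has second singular value at most $\sqrt{\ell}+2\sqrt{\delta}$.

The functions that are constant on each of the two vertex classes form an invariant subspace for $N$, with eigenvalues $1$ and $-\ell/(k+\ell)$. On its orthogonal complement, $N$ has norm at most
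$$\frac{3\sqrt{k}}{k+\ell} + \frac{\sqrt{\ell}+2\sqrt{\delta}}{\sqrt{\delta(k+\ell)}}.$$
By \eqref{eqn:limit} this tends to $r$ as $\ell \to \infty$. When $\delta=1$ we also have $\ell/(k+\ell) \to r^2 \leq r$. This proves the eigenvalue bounds.

Finally, the vertices that are not hubs form an independent set. By interlacing, there are at most $m$ positive eigenvalues. With $\Delta = k+\ell$, counting degrees gives $m \leq dn/\Delta$. \qed

\subsection{The upper bounds in Theorems \ref{thm:main} and \ref{thm:two}}

Let $T$ be the universal cover of a graph from Section \ref{sec:hubs}. To estimate its norm, root it at a hub and cut the edge from every other hub to its parent. What remains is a union of stars with at most $\ell$ edges each. By Lemma \ref{lem:cut},
$$\|N_T\| \leq \sqrt{\frac{\ell}{\delta(k+\ell)}} + \frac{2}{\sqrt{k+\ell}} \longrightarrow \frac{1}{\sqrt{d-\delta}}.$$
Increasing $k$ by a bounded amount makes \eqref{eqn:avg} at least $d$ without changing this limit. A suitable mixture of the two unimodular laws has expected degree exactly $d$. By \eqref{eqn:esssup}, its spectral radius obeys the same asymptotic bound. This completes the proof of Theorem \ref{thm:main}. \qed

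\smallskip
For Theorem \ref{thm:two}, fix $0<\theta<\pi/2$ and an integer $j$ with $\pi/2 \leq j\theta < \pi$. Put
$$\omega = \frac{\sin((j-1)\theta)}{\cos\theta \sin(j\theta)} = 1 - \tan\theta\cot(j\theta) \geq 1.$$
Let $\ell$ be large and even, and let $k$ be the least even integer with $k+\ell \geq \omega\ell$. Split the complete graph on $k+\ell+1$ hubs into a $k$-regular and an $\ell$-regular graph, and replace each edge of the latter by a path with $j$ edges. The resulting graph has no leaves, and its average degree tends to $2 + 2\omega/(j-1)$ as $\ell \to \infty$.

Cut its universal cover as before. Each component now consists of a hub with at most $\ell$ legs of $j-1$ vertices. Let $\varphi$ take the value $\sin((j-i)\theta) > 0$ at distance $i$ from the hub, and let $P$ be the restriction of the Markov operator to the component. Then $P\varphi = \varphi\cos\theta$ along the legs, and $P\varphi \leq \varphi\cos\theta$ at the hub by the choice of $k$. So each component has norm at most $\cos\theta$. Letting $\ell \to \infty$ in Lemma \ref{lem:cut} shows that $r_2(d) \leq \cos\theta$ whenever $d > d_*(\theta)$, where
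\begin{equation} \label{eqn:dstar}
d_*(\theta) = 2 + \min_{j \in \mathbb{N} :\ \pi/2 \leq j\theta < \pi} \frac{2\,(1 - \tan\theta\cot(j\theta))}{j-1}.
\end{equation}
As $\theta \downarrow 0$, the choice $j = \lfloor (\pi-\sqrt{\theta})/\theta \rfloor$ gives $d_*(\theta) \leq 2 + (1+O(\sqrt{\theta}))\,2\theta/\pi$. Hence $1 - r_2(d) \geq (1-o(1))\pi^2(d-2)^2/8$, which matches the bound from Section \ref{sec:lower}. \qed

\section{Future directions}

We conjecture that the last construction is optimal among trees without leaves, that is, $r_2(d_*(\theta)) = \cos\theta$ for all $0<\theta<\pi/2$. Theorem \ref{thm:main} confirms this for $\theta \geq \pi/4$, where $d_*(\theta) = 2 + \cos^{-2}\theta$. Theorem \ref{thm:two} confirms it to first order as $\theta \downarrow 0$. We have not proved it in between.

For $\delta \geq 3$, the value of $r_\delta(d)$ on $\delta < d < 2\delta$ is also open. It must pass from the regular value $2\sqrt{\delta-1}/\delta$ to the value $1/\sqrt{\delta}$ given by the hub construction. Is there a threshold in this interval below which the infimum is attained by a tree of bounded degree?

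\end{document}
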